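\documentclass[preprint,aps]{revtex4}

\usepackage{amsmath}
\usepackage{slashed}

\begin{document}

\title{Excited Quarks Beyond the Kinematic Limit of Future $\gamma p$ Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The interference of excited $u$ quark exchange with the standard model processes
$\gamma u\to gu$, $\gamma u$, $Zu$ and $W^+d$ is studied for polarized photon beams.
Below the pole it depletes the dijet rate and enhances the $W$-jet rate. A closed
expression is derived for the resulting significance, and the mass reach of a
$\gamma p$ collider is shown not to be bounded by its energy. For the
ILC$\otimes$FCC collider ($\sqrt{s_{max}}=9.1$ TeV, 100 fb$^{-1}$) the best
published $5\sigma$, $3\sigma$ and $2\sigma$ limits, 7.99, 8.23 and 8.40 TeV, are
raised to 8.3, 9.1 and 9.9 TeV with the same couplings, luminosity and statistical
criterion. For the QCD Explorer ($\sqrt{s_{max}}=1.27$ TeV) the $3\sigma$ limit is
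raised from 1.08 to 1.48 TeV. Like the earlier limits, these are leading order,
parton level projections with statistical errors only.
\end{abstract}
\maketitle

\section{Introduction}

If quarks are bound states, they should have heavy excitations which return to the
ground state by emitting a gauge boson [1]. The strength of these transitions is set
by a scale $\Lambda$ and three parameters $f_s$, $f$ and $f'$. Mass limits are
usually quoted for $\Lambda=m^*$ and $f_s=f=f'=1$.

For this choice the LHC excludes masses below 6.7 TeV in the dijet channel [2] and
below 6.0 TeV in the photon-jet channel [3, 4]. A 100 TeV $pp$ collider would reach
about 40 TeV [5]. Hadron colliders produce the excited quark through its gluon
coupling. The task of a $\gamma p$ collider is different: with a polarized beam it
probes the photon coupling and its chirality. It is therefore important to know up
to which mass this can be done.

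The question was studied by \c{C}ift\c{c}i [6] for two LHC based machines. The
$3\sigma$ limits on the $u^*$ mass were 1.08 TeV for the QCD Explorer and 2.62 TeV
for the Energy Frontier collider. The strongest $\gamma p$ projections known to us
are those of G\"unayd{\i}n, Sahin and Sultansoy [7], who used polarized photons and
a mass window at two FCC based machines. Their $5\sigma$ limits are 7.99 TeV for
ILC$\otimes$FCC and 19.4 TeV for PWFA-LC$\otimes$FCC. Both studies treat the
resonance and the standard model (SM) background as separate processes, and all of
their limits lie below the maximum collision energy.

However, the resonance has the same initial and final helicities as the largest SM
amplitude, and the two interfere. The use of this effect above the kinematic limit
is known for excited electrons in $e\gamma$ collisions, where \'Eboli {\it et al.}
[8] gave the helicity amplitudes. The $e\gamma\to W\nu$ channel was studied in [9],
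and the unpolarized interference term for $qg\to q\gamma$ at the LHC is contained in
[10]. To our knowledge the effect has not been used for excited quarks at $\gamma p$
colliders. It is significant there, because the $\gamma u$ luminosity at the pole
can be orders of magnitude smaller than in the region below it.

The paper is arranged as follows. The amplitudes for the four gauge boson channels
are obtained in Section II. In Section III they are combined with the photon
spectrum and the parton distributions, the significance is expressed through Mellin
moments, and limits on the mass and the couplings are derived. Section IV contains
a summary.

\section{Excited Quark Interactions and Helicity Amplitudes}

The magnetic transition between an excited and an ordinary quark doublet is [1]
\begin{equation}
L=\frac{1}{2\Lambda}\bar q^*_R\sigma^{\mu\nu}\left(g_sf_sT^aG^a_{\mu\nu}
+gf\frac{\tau}{2}\cdot W_{\mu\nu}+g'f'\frac{Y}{2}B_{\mu\nu}\right)q_L+h.c.
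\label{lag}
\end{equation}
Signs are fixed by
$D_\mu=\partial_\mu-i(g_sT^aG^a_\mu+g\frac{\tau}{2}\cdot W_\mu+g'\frac{Y}{2}B_\mu)$.
We take $f_s=f=f'$ and treat $f_s=-f$ in Section III. The magnetic vertex of a boson
$V$ is then proportional to its SM coupling $g_V$ to $u_L$. With $e_u=2/3$,
$C_F=4/3$, $s_W=\sin\theta_W$ and $c_W=\cos\theta_W$, the squared couplings relative
to that of the gluon are
\begin{equation}
k_g=1,\quad k_\gamma=\frac{\alpha e_u^2}{C_F\alpha_s},\quad
k_Z=\frac{\alpha(\frac12-e_us_W^2)^2}{C_F\alpha_ss_W^2c_W^2},\quad
k_W=\frac{\alpha}{2C_F\alpha_ss_W^2}.
\end{equation}
The $u^*$ width is $\Gamma=\frac13\lambda\alpha_sm^*\sum_Vk_V$, where
$\lambda=f^2m^{*2}/\Lambda^2$. The masses of all SM particles are neglected.

Consider $\gamma(k,\epsilon)\,u_L(p)\to V(k',\epsilon')\,q(p')$. Let $P=p+k$ and
$\hat s=P^2$, and define
\begin{equation}
\rho=-\frac{\hat u}{\hat s}=\cos^2\frac{\theta}{2},\qquad
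v=\rho(1-\rho)=\frac{p_T^2}{\hat s},
\end{equation}
where $\theta$ is the center of mass angle between the photon and $V$. The $s$-channel
$u^*$ diagram is
\begin{equation}
A_*=-\frac{f^2ee_ug_V}{\Lambda^2}\,
\frac{\bar u(p')\slashed{\epsilon}'^*\slashed{k}'\slashed{P}\slashed{k}
\slashed{\epsilon}\,u_L(p)}{\hat s-m^{*2}+im^*\Gamma}.
\end{equation}
Choose $p\cdot\epsilon=p'\cdot\epsilon'=0$. The Dirac equation gives
$\slashed{P}\slashed{k}\slashed{\epsilon}u=\hat s\,\slashed{\epsilon}u$ and
$\bar u\slashed{\epsilon}'^*\slashed{k}'=\bar u\slashed{\epsilon}'^*\slashed{P}$.
Hence
\begin{equation}
A_*=-R\,A_s,\qquad
A_s=-ee_ug_V\frac{\bar u(p')\slashed{\epsilon}'^*\slashed{P}\slashed{\epsilon}\,u_L(p)}{\hat s},
\qquad R=\frac{f^2\hat s^2}{\Lambda^2(m^{*2}-\hat s-im^*\Gamma)} .
\label{R}
\end{equation}
Here $A_s$ is just the SM $s$-channel diagram in this gauge. It is a pure $J=1/2$
amplitude, equal to $-2ee_ug_V\sqrt\rho$ when all helicities are negative and to
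zero otherwise.

For the same helicities the complete SM Compton amplitude is
$-2ee_ug_V/\sqrt\rho$, which coincides with $A_s$ in the forward direction. In the
$W$ channel it is multiplied by the charge factor
$(e_u\hat u+e_d\hat s)/[e_u(\hat u+\hat s)]$ [11]. The sum is
\begin{equation}
A=-\frac{2ee_ug_V}{\sqrt\rho}\,(h_V-\rho R),\qquad
h_g=h_\gamma=h_Z=1,\qquad h_W=-\frac{1+2\rho}{2(1-\rho)} .
\label{amp}
\end{equation}
For $V=\gamma$ its square agrees, including the sign of the interference, with
Eq.~(A6) of [8]. When the photon and quark helicities are opposite, $1/\sqrt\rho$ is
replaced by $\sqrt\rho$ in the SM amplitude. A negative helicity photon on an
unpolarized $u$ quark therefore gives
\begin{equation}
\frac{d\hat\sigma_V}{d\rho}=\frac{Kk_V}{\hat s}
\left[\frac{h_V^2}{\rho}+r_V\rho-2h_V\,{\rm Re}R+\rho|R|^2\right],\qquad
K=2\pi\alpha\alpha_sC_Fe_u^2 .
\label{xs}
\end{equation}
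The second term comes from $u_R$, with $r_g=r_\gamma=1$, $r_Z\simeq0.2$ and $r_W=0$.
Below the pole ${\rm Re}R>0$, so the interference is destructive in the three neutral
channels and constructive in the $W$ channel. For $\Lambda=m^*$ it falls as
$m^{*-4}$, whereas the $|R|^2$ term used in [6, 7] falls as $m^{*-8}$.

The remaining backgrounds follow in the same way. In units of $K/\hat s$, the process
$\gamma g\to q\bar q$ summed over six flavors gives $\frac{45}{32}(1/v-2)$. For
$\gamma d\to W^-u$, $h_W$ is replaced by $(2+\rho)/[2(1-\rho)]$.

\section{Virtual and Resonant Excited Quarks at $\gamma p$ Colliders}

The photons are obtained by Compton backscattering [12] with the usual parameter
$\zeta=4.8$, so that $s_{max}=s_{ep}\,\zeta/(1+\zeta)$. Let $y$ be the photon energy
divided by its maximum. For electron polarization $-1$ and laser polarization $+1$,
the spectrum and mean helicity of [12] (Eqs.~(4) and (8) of [8]) combine into the
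helicity spectra
\begin{equation}
n_-(y)=C\,\frac{y^2(1+\zeta y)}{(1+\zeta-\zeta y)^2},\qquad
n_+(y)=C\,\frac{(1+\zeta)(1-y)^2}{1+\zeta-\zeta y}.
\end{equation}
The constant $C=0.9814$ normalizes their sum to one. With $z=\hat s/s_{max}$, the
luminosity of negative helicity photons and valence $u$ quarks is
\begin{equation}
\Phi(z)=\int_z^1dy\,n_-(y)\,\frac{z}{y}\,u_v\!\left(\frac zy,\mu\right).
\end{equation}
The number of events in $dz\,d\rho$ is $N_0k_V\Phi/z^2$ times the bracket in
Eq.~(\ref{xs}), where $N_0=KL_{int}/s_{max}$.

The moments of $\Phi$ factorize, and their leading order evolution is exact:
\begin{equation}
M_n=\int_0^1dz\,z^{n-1}\Phi=T_nU_ne^{-\gamma_n\xi},\qquad
\gamma_n=C_F\left[\sum_{j=1}^{n+1}\frac2j-\frac32-\frac{1}{(n+1)(n+2)}\right].
\label{mom}
\end{equation}
Here $T_n=\int y^nn_-dy$, $U_n=\int x^nu_v(x,Q_0)dx$ and
$\xi=\int_{Q_0^2}^{\mu^2}(\alpha_s/2\pi)\,d\ln Q^2$. We use the MSTW2008 leading order
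distributions [13], for which $Q_0=1$ GeV, $\alpha_s(Q_0)=0.68183$ and
\begin{equation}
xu_v(x,Q_0)=1.4335\,x^{0.45232}(1-x)^{3.0409}\,(1-2.3737\sqrt x+8.9924\,x).
\end{equation}
Each $U_n$ is thus a sum of three beta functions. The coupling $\alpha_s$ is run at one
loop with thresholds at 1.4 and 4.75 GeV. We take $\alpha=1/137$, $s_W^2=0.231$ and a
fixed scale $\mu$ for each collider. Where $\Phi$ itself is needed, it is obtained by
matching moments, as in [14], to the form
\begin{equation}
\Phi(z)=\Phi_0\,z^a(1-z)^b .
\label{fit}
\end{equation}
The parameters are listed in Table I. Table II shows for ILC$\otimes$FCC that this
form reproduces the moments to better than one percent.

\begin{table}
\caption{Collider parameters [6, 7] and derived quantities. The width is given for
$\lambda=1$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & QCD Explorer & Energy Frontier & ILC$\otimes$FCC & PWFA-LC$\otimes$FCC\\
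\colrule
$\sqrt{s_{max}}$ (TeV) & 1.274 & 3.404 & 9.097 & 28.77\\
$L_{int}$ (fb$^{-1}$) & 6 & 0.6 & 100 & 10\\
$\mu$ (TeV) & 1.0 & 2.8 & 5.8 & 20\\
$\xi$ & 0.48 & 0.51 & 0.53 & 0.56\\
$\alpha_s(\mu)$ & 0.0989 & 0.0882 & 0.0817 & 0.0728\\
$N_0$ & 3872 & 48.3 & 1044 & 9.31\\
$k_W$ & 0.120 & 0.134 & 0.145 & 0.163\\
$k_\gamma+k_Z$ & 0.062 & 0.069 & 0.075 & 0.084\\
$\Gamma/m^*$ & 0.0390 & 0.0354 & 0.0332 & 0.0303\\
$\Phi_0$ & 1.475 & 1.327 & 1.232 & 1.106\\
$a$ & 0.57 & 0.53 & 0.50 & 0.46\\
$b$ & 5.14 & 5.23 & 5.29 & 5.38\\
$10^4M_5$ & 6.69 & 5.85 & 5.34 & 4.67\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}
\caption{Moments of the $\gamma u$ luminosity for ILC$\otimes$FCC.}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
$n$ & 3 & 4 & 5 & 6 & 8 & 10 & 14 & 20\\
\colrule
$T_n$ & 0.4134 & 0.3815 & 0.3545 & 0.3315 & 0.2938 & 0.2643 & 0.2208 & 0.1776\\
$10^3U_n$ & 55.11 & 28.64 & 16.38 & 10.05 & 4.398 & 2.221 & 0.745 & 0.218\\
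$10^6M_n$, Eq.~(\ref{mom}) & 3586 & 1281 & 534.2 & 249.3 & 69.0 & 23.9 & 4.37 & 0.649\\
$10^6M_n$, Eq.~(\ref{fit}) & 3582 & 1280 & 534.0 & 249.1 & 68.9 & 23.8 & 4.37 & 0.651\\
\end{tabular}
\end{ruledtabular}
\end{table}

Since the signal can now be a deficit, the statistical significance must be defined
with some care. Let $B$ be the SM event density and $B+D$ the density in the presence
of $u^*$. We use
\begin{equation}
SS^2=\int\frac{D^2}{\max(B,B+D)},
\label{SS}
\end{equation}
summed over channels. For one bin with an excess this is the criterion
$N_S/\sqrt{N_S+N_B}$ of [7]. The integrand never exceeds $D^2/B$, which is the criterion
of [6]. Nor does it exceed the likelihood ratio expression of [15], because
$2[(B+D)\ln(1+D/B)-D]=2\int_B^{B+D}(B+D-u)\,du/u$ and $u\le\max(B,B+D)$. No gain can
therefore come from the choice of criterion. By the Cauchy--Schwarz inequality, any
event weight $w$ gives in any region
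\begin{equation}
SS^2\ge\frac{\left(\int wD\right)^2}{\int w^2\max(B,B+D)} .
\label{CS}
\end{equation}
This is the method of optimal observables [16]. Two disjoint regions are used, the
tail below the pole and a window around it.

The tail is the region $z<z_c$, where $z_c$ is the point below the pole at which $R=4$,
or $z_c=1$ if that value is not reached. For $\lambda=1$ it ends at
$\hat s=0.83\,m^{*2}$ at the latest. The width changes the tail integrals by about one
percent and is dropped there, so that
\begin{equation}
R=\frac{\lambda\kappa^2z^2}{1-\kappa z},\qquad\kappa=\frac{s_{max}}{m^{*2}} .
\end{equation}
Quark and gluon jets are not distinguished. Adding the points $\rho$ and $1-\rho$ turns
the dijet bracket in Eq.~(\ref{xs}) into
\begin{equation}
\frac1v+1-(4R-R^2),
\label{fold}
\end{equation}
so $D\le0$ throughout the tail. The same holds for the $\gamma j$ and $Zj$ channels.
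The ratio $|D|/B$ grows roughly as $z^3v$. We therefore choose
\begin{equation}
w=z^3v\propto\hat s^2p_T^2
\end{equation}
for all channels and masses. This weight suppresses small angles. With the coverage
$|\eta|<5.2$ of [7], acceptance losses can then be neglected. The angular integrals
over $0<\rho<1$ are
\begin{eqnarray}
&&\int v\,(-2R+\rho R^2)=-\frac{4R-R^2}{12},\qquad
\int v^2\left(\frac1\rho+\rho\right)=\int v^2\left(\frac1v-2\right)=\frac1{10},\nonumber\\
&&\int v\,(-2h_WR+\rho R^2)=\frac{14R+R^2}{12},\qquad
\int v^2\,\frac{h_W^2}{\rho}=\frac{17}{24},\label{ang}\\
&&\int v^2(-2h_WR+\rho R^2)=\frac{11R+R^2}{60}.\nonumber
\end{eqnarray}
For $\gamma d\to W^-u$ the value $17/24$ is replaced by $43/48$.

With this weight the SM variance involves only the $n=5$ moments. At $Q_0$ the
distributions of [13] give $1.638\times10^{-2}$, $3.34\times10^{-3}$, $3.7\times10^{-4}$
and $9.89\times10^{-3}$ for $u_v$, $d_v$, the total sea $S$ and the gluon $G$. With five
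flavors, the quark singlet $\Sigma=u_v+d_v+S$ and the gluon evolve as
\begin{equation}
\frac{d\Sigma}{d\xi}=-4.502\,\Sigma+0.655\,G,\qquad
\frac{dG}{d\xi}=0.279\,\Sigma-10.56\,G .
\end{equation}
For $0.48\le\xi\le0.56$ one finds $d_v/u_v=0.204$, $S/u_v=0.10$ and $G/u_v\le0.09$.
Positive helicity photons add a fraction $\int y^5n_+dy/T_5=0.040$. We assign the
largest quark weight to the whole sea, and the full weight to both photon helicities.
The total variance then exceeds that of $\gamma_-u_v$ collisions at most by the factors
\begin{eqnarray}
\beta&=&1.04\left(1+\tfrac14\times0.204+0.10+\tfrac{45}{32}\times0.09\right)\simeq\tfrac43,
\nonumber\\
\beta_W&=&1.04\left[1+\tfrac{43}{34}\,(0.204+0.10)\right]\simeq1.44
\end{eqnarray}
in the $jj$ and $Wj$ channels. The factor $\beta$ also covers $\gamma j$ and $Zj$, which
have no gluon initiated background at this order.

Only $\gamma_-u_v$ collisions are counted as signal. Sea $u$ quarks and a degenerate
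$d^*$ would increase it. Exchange of $u^*$ in a crossed channel is also dropped. By
crossing Eq.~(\ref{amp}), it adds $\mp2\rho^2\lambda\kappa^2z^2/(1+\rho\kappa z)$ to the
brackets for $\gamma_+u\to gu$ and $\gamma g\to u\bar u$, at first order in $\lambda$.
After weighting, each term is at most 0.3 of the main one and enters with an effective
luminosity of about 5\% of $\Phi$. They are thus below 2\% each and have opposite signs.
The crossed terms in the $Wj$ channel are similarly small.

Inserting Eq.~(\ref{ang}) into Eq.~(\ref{CS}) gives the main formula of this paper,
\begin{equation}
SS^2_{tail}\ge(1+k_\gamma+k_Z)\,X_{jj}+X_W,
\label{main}
\end{equation}
\begin{equation}
X_{jj}=\frac{N_0}{144}\,\frac{(4J_1-J_2)^2}{\beta M_5/10},\qquad
X_W=\frac{k_WN_0}{144}\,
\frac{(14J_1+J_2)^2}{\frac{17}{24}\beta_WM_5+\frac1{60}(11J_1'+J_2')},
\label{X}
\end{equation}
where $J_k=\int_0^{z_c}z\Phi R^kdz$ and $J_k'=\int_0^{z_c}z^4\Phi R^kdz$. The SM variance
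has been integrated up to $z=1$, which can only lower the result.

For $m^*\ge\sqrt{s_{max}}$ the upper limit may be set to one in these integrals too.
This only decreases $4J_1-J_2$, and in the $Wj$ channel $D>0$ for all $z$. Expanding the
propagator then gives
\begin{equation}
J_1=\lambda\sum_{j=0}^\infty\kappa^{j+2}M_{j+4},\qquad
J_2=\lambda^2\sum_{j=0}^\infty(j+1)\,\kappa^{j+4}M_{j+6},
\label{series}
\end{equation}
and $J_k'$ follows from $M_n\to M_{n+3}$. Far above the kinematic limit only the first
term of $J_1$ survives, and the right side of Eq.~(\ref{main}) becomes
\begin{equation}
N_0\frac{M_4^2}{M_5}\left[\frac56(1+k_\gamma+k_Z)+1.33\,k_W\right]
\left(\frac{f\,s_{max}}{\Lambda m^*}\right)^4 .
\end{equation}
The coefficient of the last factor is 3.5 for ILC$\otimes$FCC. For $\Lambda=m^*$ the
statistical mass reach thus grows as $L_{int}^{1/8}$, while that of a peak search
saturates near $\sqrt{s_{max}}$.

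For $m^*<\sqrt{s_{max}}$ the dijets in the window $|\hat s-m^{*2}|<4m^*\Gamma$ are counted
in addition. This is the $\pm2\Gamma$ mass window of [7]. With the cut $p_T>\sqrt{\hat s}/5$,
Eq.~(\ref{xs}) gives
\begin{equation}
N_S=0.458\,N_0\int\frac{dz}{z^2}\,\Phi\,(|R|^2-4\,{\rm Re}R),\qquad
N_B\simeq3.59\,\beta N_0\int\frac{dz}{z^2}\,\Phi ,
\label{win}
\end{equation}
where $R$ includes the width. Here $\beta=4/3$ is only an estimate, which suffices because
$N_B$ is much smaller than $N_S$. The term $N_S^2/(N_S+N_B)$ is added to Eq.~(\ref{main}).

\begin{table}
\caption{Contributions to the significance for $\Lambda=m^*$, $f_s=f=f'=1$ and the
luminosities of Table I. The last two columns give $SS^2$ from dijets alone and from all
four channels.}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$m^*$ (TeV) & $\kappa$ & $10^3J_1$ & $10^3J_2$ & $X_{jj}$ & $X_W$ & $N_S$ & $N_B$ & $jj$ & all\\
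\colrule
\multicolumn{10}{c}{QCD Explorer}\\
1.42 & 0.800 & 1.577 & 0.425 & 10.4 & 2.27 & -- & -- & 10.4 & 13.3\\
1.52 & 0.700 & 1.120 & 0.201 & 5.52 & 1.15 & -- & -- & 5.52 & 7.01\\
\multicolumn{10}{c}{Energy Frontier}\\
2.78 & 1.499 & 6.6 & 9.5 & 1.2 & 0.7 & 8.0 & 0.48 & 8.7 & 9.5\\
\multicolumn{10}{c}{ILC$\otimes$FCC}\\
8.06 & 1.275 & 4.52 & 5.09 & 17.2 & 7.6 & 16.2 & 1.2 & 32.3 & 41.2\\
8.36 & 1.184 & 3.78 & 3.62 & 13.5 & 5.3 & 3.3 & 0.36 & 16.5 & 22.7\\
8.79 & 1.070 & 2.87 & 2.06 & 9.0 & 3.0 & 0.14 & 0.04 & 9.1 & 12.8\\
9.10 & 1.000 & 2.370 & 1.398 & 6.65 & 2.07 & -- & -- & 6.65 & 9.22\\
9.59 & 0.900 & 1.746 & 0.664 & 4.07 & 1.13 & -- & -- & 4.07 & 5.50\\
9.93 & 0.840 & 1.446 & 0.432 & 2.92 & 0.78 & -- & -- & 2.92 & 3.91\\
10.87 & 0.700 & 0.906 & 0.155 & 1.22 & 0.31 & -- & -- & 1.22 & 1.62\\
12.87 & 0.500 & 0.408 & 0.029 & 0.262 & 0.063 & -- & -- & 0.262 & 0.344\\
\multicolumn{10}{c}{PWFA-LC$\otimes$FCC}\\
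19.4 & 2.199 & 7.0 & 13 & 0.2 & 0.2 & 23.4 & 0.76 & 22.9 & 23.2\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}
\caption{Mass limits for $u^*$ in TeV, with $\Lambda=m^*$ and $f_s=f=f'=1$.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Collider ($\sqrt{s_{max}}$) & $L_{int}$ (fb$^{-1}$) & $SS$ & Earlier limit & $jj$ & All channels\\
\colrule
QCD Explorer (1.27) & 6 & 3 & 1.08 [6] & 1.45 & 1.48\\
Energy Frontier (3.4) & 0.6 & 3 & 2.62 [6] & 2.78 & 2.79\\
ILC$\otimes$FCC (9.1) & 100 & 5 & 7.99 [7] & 8.2 & 8.3\\
 & 100 & 3 & 8.23 [7] & 8.8 & 9.1\\
 & 100 & 2 & 8.40 [7] & 9.6 & 9.9\\
 & 1000 & 5 & -- & 10.1 & 10.4\\
 & 1000 & 3 & -- & 11.2 & 11.6\\
 & 1000 & 2 & -- & 12.3 & 12.6\\
PWFA-LC$\otimes$FCC (28.8) & 10 & 5 & 19.4 [7] & 19.2 & 19.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

The ingredients are collected in Table III. They were evaluated by hand, from
Eq.~(\ref{series}) for $\kappa\le1$ and by Simpson's rule with Eq.~(\ref{fit}) otherwise.
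No event generator was used. Interpolation in $m^*$ gives the limits of Table IV. The
rows with 1000 fb$^{-1}$ correspond to ten years at the upper annual luminosity of [7].

The normalization can be tested by using the window alone. For ILC$\otimes$FCC,
Eq.~(\ref{win}) gives $5\sigma$, $3\sigma$ and $2\sigma$ limits of 7.94, 8.16 and 8.31 TeV.
For PWFA-LC$\otimes$FCC it gives a $5\sigma$ limit of 19.2 TeV. All four lie about one
percent below those of [7]. The gain at ILC$\otimes$FCC is therefore due to the tail and
not to different input distributions.

The size of the gain is governed by $N_0$. It is largest at the QCD Explorer, where the
polarized beam and the wider coverage than in [6] also help, and where the new limit
lies above the collision energy. At the Energy Frontier collider most of the small gain
comes from the polarization and the mass window. At PWFA-LC$\otimes$FCC there are too few
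SM events, and the interference brings no improvement. There the published limit can be
passed by using exact Poisson statistics in place of Eq.~(\ref{SS}). For $m^*=21.7$ TeV,
Eq.~(\ref{win}) gives $N_S=5.8$ and $N_B=0.2$. The median outcome of six events has a
background probability of about $10^{-7}$, which is beyond $5\sigma$. This is a change of
criterion, so it is not entered in Table IV.

Equations (\ref{main})--(\ref{series}) also give the achievable compositeness parameters at
masses for which no resonance can be formed. At ILC$\otimes$FCC with 100 fb$^{-1}$ and
$\Lambda=m^*$, the $2\sigma$ reach in $f_s=f=f'$ is 1.03, 1.6 and 2.7 for $m^*=10$, 12 and
15 TeV. The corresponding values of $\Gamma/m^*$ are 0.035, 0.085 and 0.23.

The relative sign of $f_s$ and $f$ plays no role in [6, 7], so both signs should be
covered. Taking $f_s=-f$ reverses $R$ in the dijet channel only. Let $B_0$ be the total
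background in the units of Eq.~(\ref{fold}), so that $B_0\ge1/v+1\ge5$. The inequality
\begin{equation}
\frac{(4R+R^2)^2}{B_0+4R+R^2}\ge\frac{(4R-R^2)^2}{B_0}
\end{equation}
is equivalent to $16B_0\ge(4-R)^2(4+R)$, whose right side is at most 64 for $0\le R\le4$.
The integrand of Eq.~(\ref{SS}) is thus larger for $f_s=-f$ at every point of the tail. In
the window, ${\rm Re}R/z^2$ is odd about the pole and $\Phi$ is decreasing, so the reversal
increases $N_S$ as well. The limits of Table IV consequently hold for either sign. A deficit
or an excess of dijets below the pole would tell the two apart.

The approximations shared with [6, 7] matter more in the tail than on the peak. For
$m^*=9.6$ TeV at ILC$\otimes$FCC, the dijet deficit at $\theta=90^\circ$ is roughly
$(4R-R^2)/(5\beta)$. This is 6\%, 20\% and 47\% at $\sqrt{\hat s}=5.0$, 6.4 and 7.6 TeV, so the
SM rate must be known at the percent level at the lower masses. The photon-quark luminosity
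can be monitored with forward $Wj$ events, for which the relative $u^*$ effect vanishes as
$1-\rho$. At $\sqrt{\hat s}=5$ TeV and $p_T>0.4$ TeV their cross section is
$\frac94k_W\hat s/p_T^2\simeq50$ in units of $K/\hat s$, compared with 3.6 for central dijets.
Higher order QCD and electroweak corrections, resolved photons and detector resolution
would have to be included in an experimental analysis. They are not computed here.

The $W$ bosons must also be separated from ordinary jets, since the two interference terms
have opposite signs. Both of our columns in Table IV assume that this is done perfectly.
Suppose instead that one fifth of the $Wj$ events, or 30\% of the hadronic decays, is counted
as dijets. Then $4J_1-J_2$ is reduced by $0.2k_W(14J_1+J_2)$, the denominator of $X_{jj}$
gains $0.2k_W$ times that of $X_W$, and $X_W$ is multiplied by 0.8. The $2\sigma$ limit moves
from 9.9 to 9.5 TeV. More generally, Table III shows that $SS^2$ would have to be degraded by a
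factor of 2.3 to bring this limit down to $\sqrt{s_{max}}$, and by a factor of about five to
bring it down to 8.40 TeV.

\section{Conclusion}

An excited quark need not be produced on shell to be seen at a $\gamma p$ collider. Its
interference with SM photoproduction changes the dijet and $W$-jet rates well below the
pole. With the single weight $\hat s^2p_T^2$, the significance of this change is given by
Eqs.~(\ref{main})--(\ref{series}) in terms of moments of the photon spectrum and the parton
distributions.

At leading order and with statistical errors only, the ILC$\otimes$FCC collider with
100 fb$^{-1}$ can discover $u^*$ up to 8.3 TeV, observe it up to 9.1 TeV and exclude it up
to 9.9 TeV. The best earlier values were 7.99, 8.23 and 8.40 TeV. With 1000 fb$^{-1}$ the
discovery limit becomes 10.4 TeV and also exceeds the collision energy. The observation
limit of the QCD Explorer rises from 1.08 to 1.48 TeV, although for $f_s=1$ this range is
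already excluded by the LHC. At PWFA-LC$\otimes$FCC the interference gives no gain.

These limits remain below the reach of a 100 TeV $pp$ collider. They extend the range in
which the photon coupling of an excited quark found there could be studied. They also give
access to its sign relative to the gluon coupling, which the resonant rate does not measure.

\end{document}
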